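\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\newtheorem{question}[thm]{Question}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\win}{\mathrm{win}}
\newcommand{\hP}{\hat{P}}
\newcommand{\hO}{\hat{0}}
\newcommand{\hI}{\hat{1}}
\newcommand{\one}{\mathbf{1}}

\title{Balancing extensions via packing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Aires and Kahn showed that, under any of four conditions, an $n$-element
poset has two elements whose order in a uniform linear extension is nearly
a fair coin toss. The conditions include width $\Omega(n)$ and
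$\omega(\log n)$ minimal elements. We give a short proof of their theorem
and its version for $k$-tuples, in which all four cases come from one
packing statement. An additional entropy argument gives a short proof of
the recent theorem of Aires that unbounded width suffices (the Kahn--Saks
Conjecture). The only substantial results we quote are the
Brunn--Minkowski Inequality and Ramsey's Theorem.
\end{abstract}

\maketitle

\section{Introduction: the balance theorems}\label{Intro}

Let $P$ be a poset with $n$ elements and $f:P\to[n]$ a uniformly random
linear extension. Write $x\prec y$ for the event $f(x)<f(y)$, and put
$h(x)=\E f(x)$ and
\[
\delta(P)=\max_{x\neq y}\,\min\{\pr(x\prec y),\pr(y\prec x)\}.
\]
The 1/3--2/3 Conjecture \cite{Kislitsyn,Linial} predicts $\delta(P)\ge1/3$
for every $P$ other than a chain. Kahn and Saks \cite{KS} proved the bound
$3/11$, which was improved in \cite{BFT,ACPP}. They also conjectured that
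\begin{equation}\label{half}
\delta(P)\to 1/2
\end{equation}
whenever the width $w(P)$ tends to infinity. Koml\'os \cite{Komlos}
obtained \eqref{half} for posets with $\Omega(n)$ minimal elements, and
Aires and Kahn \cite{AK} went much further.

Our main purpose is a simpler proof of their result. For $X\subseteq P$,
let $\delta_k(X)$ be the maximum, over $k$-subsets of $X$, of the
probability of the least likely ordering of the subset. Thus
$\delta_2(P)=\delta(P)$ and $\delta_k(X)\le 1/k!$.

\begin{thm}[{\cite[Theorems 1.4 and 1.5]{AK}}]\label{Tmain}
Each of the following implies \eqref{half}:
\begin{itemize}
\item[(a)] $|\min(P)|\gg\log n$;
\item[(b)] $\min_{x\in P}h(x)\gg1$;
\item[(c)] $w(P)=\Omega(n)$;
\item[(d)] the elements of $P$ can be split into a chain $C$ and an
antichain $A$ with $|A|\gg1$.
\end{itemize}
Moreover, for each fixed $k\ge2$ we have $\delta_k(\min(P))\to1/k!$ in
cases {\rm(a)} and {\rm(b)}, and $\delta_k(A)\to1/k!$ for any antichain
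$A$ of size $\Omega(n)$ in case {\rm(c)}.
\end{thm}

The full conjecture has since been settled by Aires, and the same tools
give a short proof of this too.

\begin{thm}[{\cite[Theorem 1]{Aires}}]\label{TKS}
If $w(P)\to\infty$, then \eqref{half} holds.
\end{thm}

That proof also covers the remaining balance theorem of Aires and Kahn
\cite[Theorem 1.7]{AK}, which, improving on Friedman \cite{Friedman},
gives $\delta(P)>1/e-o(1)$ under each of the conditions below. Here
$\alpha(x)=|\{y\in P:y\le x\}|$.

\begin{cor}\label{Cweak}
Each of the following implies \eqref{half}:
\begin{itemize}
\item[(a)] $w(P)\gg\sqrt n$;
\item[(b)] $P$ has height $o(n)$;
\item[(c)] $\sum_x h(x)/\alpha(x)\gg n$;
\item[(d)] the number $e(P)$ of linear extensions satisfies
$\log e(P)\gg n$;
\item[(e)] $\sum\lambda_A|A|^2\gg n$ for some nonnegative weights
$\lambda_A$ on antichains with $\sum_{A\ni x}\lambda_A\le1$ for all $x$.
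\end{itemize}
\end{cor}

\noindent\emph{Relation to earlier proofs.}
For Theorem~\ref{Tmain}(a)--(c) we keep the plan of \cite{AK}: find many
elements that move on a common scale, round their positions, and apply a
selection principle of Koml\'os. We state the outcome as a packing bound
for a metric (Theorem~\ref{Tpack}), which is a variant of the doubling
lemma in \cite[Section 3]{Aires}. The savings are in the rest of the
argument. In \cite{AK}, part (b) uses Stanley's log-concavity theorem
\cite{Stanley1}, and so the Aleksandrov--Fenchel Inequalities; here it
needs a union bound. Part (c) uses the chain polytope and transfer map of
\cite{Stanley2}, a centroid estimate, and an inequality from
\cite{EHS,Stachowiak}; here it needs one translation of the order polytope.
Part (d) has a separate combinatorial proof; here it takes a few lines
from the packing bound.

The proof of Theorem~\ref{TKS} in \cite{Aires} combines Koml\'os selection
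with Shepp's XYZ Theorem \cite{Shepp} and Haqi's ideal inequality
\cite{Haqi}, and has separate cases for large and small gaps among the
values of $h$. Ours uses no correlation inequality, no bound on gaps and
no such division. Its main step is an entropy argument
(Claim~\ref{Cchain}), which as far as we know is new. We do not reprove
the finer results of \cite{Aires}, or the remarks in \cite{AK} on where
the $1/e$-balanced pairs lie. The use of Brunn--Minkowski for balance
problems goes back to \cite{KL,KK}.

\medskip
\noindent\textbf{Outline.}
Section~\ref{Parameters} defines three parameters and states what we need
about them. Sections~\ref{Geometry} and~\ref{LC} contain the geometry.
Theorem~\ref{Tmain} is proved in Sections~\ref{SB} and~\ref{Chains}, apart
from the selection principle, which is proved in Section~\ref{Selection}.
Section~\ref{Width} is needed only for Theorem~\ref{TKS} and
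Corollary~\ref{Cweak}, and Section~\ref{Problem} asks about rates.

\medskip
\noindent\textbf{Usage.}
We obtain $\hP$ from $P$ by adding a new least element $\hO$ and a new
greatest element $\hI$, and set $f(\hO)=0$, $f(\hI)=n+1$. A \emph{filter}
is an upward closed set. A chain $c_0<\cdots<c_m$ of $\hP$ is
\emph{$g$-fine} if $h(c_{i+1})-h(c_i)\le g$ for all $i<m$. We write
$a_+=\max\{a,0\}$, and $a\gg b$ for $a/b\to\infty$; limits are along
sequences of posets with $n\to\infty$. Entropy, $H$, uses natural
logarithms.

\section{Parameters}\label{Parameters}

Our basic object is the metric
\[
d(x,y)=\E|f(x)-f(y)|\qquad(x,y\in\hP).
\]
Note that $d(x,y)\ge|h(x)-h(y)|$, with equality if $x$ and $y$ are
comparable. Every part of Theorem~\ref{Tmain} will come from the following
statement, proved in Section~\ref{SB}.

\begin{thm}\label{Tpack}
For all $k\ge2$, $K\ge1$ and $\eps>0$ there is an $M$ with the following
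property. If $X\subseteq P$, $|X|\ge M$, and for some $r>0$
\[
r\le d(x,y)\le Kr\quad\text{for all distinct }x,y\in X,
\]
then $\delta_k(X)>1/k!-\eps$.
\end{thm}

Lower bounds on $d$ come from the \emph{window} parameter of \cite{AK},
\[
\win(x)=\E\Big[\min_{y>x}f(y)-\max_{y<x}f(y)\Big]\qquad(x\in P),
\]
where $y$ runs over $\hP$. Put $\win(P)=\max_x\win(x)$. The next facts are
all essentially in \cite{AK}; we prove them in Section~\ref{Geometry}.

\begin{lemma}\label{Lwin}
\leavevmode
\begin{itemize}
\item[(a)] $d(x,y)\ge\win(x)/4$ for $x\in P$ and $y\in\hP\setminus\{x\}$.
\item[(b)] $h(x)=\win(x)/2$ for $x\in\min(P)$, and
$h(x)\le\alpha(x)\win(P)/2$ for all $x\in P$.
\item[(c)] For any antichain $A$ of $P$, $\sum_{x\in A}1/\win(x)\le1$.
Hence $\win(P)\ge w(P)$, and at least half of the elements of $A$ have
$\win(x)\ge|A|/2$.
\end{itemize}
\end{lemma}

The third parameter plays no part in Theorem~\ref{Tmain}. Let
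$\rho:\hP\to\{0,\ldots,n+1\}$ be a bijection that lists the elements in
nondecreasing order of $h$, and define the \emph{displacement}
\[
\Delta=\Delta(P)=\max_{x\in P}\E|f(x)-\rho(x)|.
\]
(The related quantity $\max|h(x)-\rho(x)|$ is used in \cite{ACPP}.) Then
\begin{equation}\label{drho}
d(x,y)\le|\rho(x)-\rho(y)|+2\Delta\qquad(x,y\in\hP).
\end{equation}
In Section~\ref{Width} we prove:

\begin{thm}\label{TDelta}
If $\Delta(P)\to\infty$, then \eqref{half} holds.
\end{thm}

\begin{proof}[Derivation of Theorem~\ref{TKS} and Corollary~\ref{Cweak}]
Lemma~\ref{Lwin}(a) and \eqref{drho}, with $\rho(y)=\rho(x)+1$, give
$\win(P)\le8\Delta+4$. So $\win(P)\to\infty$ implies \eqref{half}. By
Lemma~\ref{Lwin}(c) and (b) respectively, this gives Theorem~\ref{TKS} and
Corollary~\ref{Cweak}(c). The other conditions in the corollary force
$w(P)\to\infty$, because the height is at least $n/w(P)$,
$e(P)\le w(P)^n$, and $\sum\lambda_A|A|^2\le w(P)n$.
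\end{proof}

\section{Geometry}\label{Geometry}

Let $Z$ be a uniform point of the ($n$-dimensional, dilated) order polytope
\[
\Oh=\{z\in\mathbb R^{\hP}:\ z_{\hO}=0,\ z_{\hI}=n+1,\
z_x\le z_y\text{ whenever }x<y\}.
\]
The Brunn--Minkowski Inequality (see \cite{Gardner}), in multiplicative
form, says that if $S_1,\ldots,S_m\subseteq\Oh$ are nonempty compact convex
sets and $p_1,\ldots,p_m>0$ sum to 1, then
\begin{equation}\label{BM}
\pr\Big(Z\in\sum p_iS_i\Big)\ge\prod\pr(Z\in S_i)^{p_i}.
\end{equation}

The linear extensions cut $\Oh$ into congruent simplices. So we may take
$Z_x=T_{f(x)}$, where $T_1<\cdots<T_n$ are the order statistics of $n$
independent uniform points of $[0,n+1]$, independent of $f$, and $T_0=0$,
$T_{n+1}=n+1$. In particular $Z$ and $f$ order $P$ in the same way. The
difference $T_{i+j}-T_i$ has mean $j$ and variance
$j(n+1-j)/(n+2)\le j$. Conditioning on $f$ therefore gives
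\begin{equation}\label{means}
\E Z_x=h(x),\qquad \E(Z_x-Z_y)_+=\E(f(x)-f(y))_+,\qquad
\E|Z_x-Z_y|=d(x,y),
\end{equation}
and (for use in Section~\ref{Width})
\begin{equation}\label{noise}
\E\big|(Z_x-Z_y)-(f(x)-f(y))\big|\le\sqrt{d(x,y)}.
\end{equation}

A \emph{cut} is a partition $\hP=D\sqcup U$ with $\hO\in D$ and
$\hI\in U$. Its \emph{crossing pairs} are the $(a,b)\in D\times U$ with
$a<b$, and we write $G(z)$ for the minimum of $z_b-z_a$ over these pairs.

\begin{lemma}\label{Lcut}
For any cut and $0\le s\le n+1$,
\[
\pr(G(Z)\ge s)\le\Big(1-\frac{s}{n+1}\Big)^n,
\]
with equality if $U$ is a filter. In particular
$\pr(G(Z)\ge s)\le e^{-s/2}$ for all $s\ge0$.
\end{lemma}

\begin{proof}
The translation $z\mapsto z-s\one_U$ maps $\{z\in\Oh:G(z)\ge s\}$ into
$(1-\frac{s}{n+1})\Oh$, and onto this set if $U$ is a filter. For the last
assertion, note that $n/(n+1)\ge1/2$ and $G\le n+1$.
\end{proof}

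\begin{proof}[Proof of Lemma~\ref{Lwin}]
For $x\in P$ let
\[
Q_x=\max_{y<x}Z_y,\qquad R_x=\min_{y>x}Z_y,\qquad L_x=R_x-Q_x,
\]
so that $\E L_x=\win(x)$. Given the coordinates outside an antichain $A$,
the variables $Z_x$ ($x\in A$) are independent and uniform on the intervals
$[Q_x,R_x]$.

Taking $A=\{x\}$ gives (a), since a uniform point of an interval of length
$L$ has mean distance at least $L/4$ from any fixed point. It also gives
$\E(Z_x-Q_x)=\win(x)/2$. This implies (b): we have $Q_x=0$ for minimal $x$,
and $Z_x\le\sum_{y\in P,\,y\le x}(Z_y-Q_y)$ for all $x$, by induction up
the poset.

For (c), let $U$ be the filter of $\hP$ generated by $A\ne\emptyset$.
Everything strictly below an element of $A$ lies outside $U$, so
$G(Z)\le Z_x-Q_x$ for $x\in A$. For small $s>0$, the equality case of
Lemma~\ref{Lcut} gives
\[
s\ \ge\ \pr(G(Z)<s)\ \ge\ \E\Big[1-\prod_{x\in A}(1-s/L_x)_+\Big].
\]
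Divide by $s$ and let $s\to0$. By Fatou's Lemma and Jensen's Inequality,
$1\ge\sum_{x\in A}\E(1/L_x)\ge\sum_{x\in A}1/\win(x)$.
\end{proof}

\section{Log-concavity}\label{LC}

We need two standard estimates, the first of which is
\cite[Lemma 4.4]{AK}. Both follow from \eqref{Borell} below, which is
Borell's lemma \cite{Borell} in the form given by Lov\'asz and Simonovits
\cite{LS}.

\begin{lemma}\label{LLC}
If $V$ is an affine function of $Z$ and $\mu=\E|V|>0$, then for all $t>0$,
\[
\text{\rm(a)}\ \ \pr(|V|\le t)\le 3t/\mu,\qquad\qquad
\text{\rm(b)}\ \ \pr(|V|>t)\le2^{1-t/(4\mu)}.
\]
\end{lemma}

\begin{proof}
Both bounds are trivial for constant $V$, so we may assume $V$ has no
atoms. By \eqref{BM}, $\varphi(r)=\pr(V\ge r)$ is a log-concave function of
$r$. Fix $r>0$ and let $q=\pr(|V|\le r)$. Then
$\varphi(r)=\varphi(-r)-q\le(1-q)\varphi(-r)$, so log-concavity gives
$\varphi(r+2\lambda r)\le(1-q)^\lambda\varphi(r)$ for $\lambda\ge0$. Adding
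the same bound for $-V$, we get
\begin{equation}\label{Borell}
\pr(|V|>r+2\lambda r)\le(1-q)^{1+\lambda}.
\end{equation}
For (a), take $r=t$ and integrate:
$\mu\le t+2t\int_0^\infty e^{-q\lambda}\,d\lambda\le3t/q$. For (b), which
is trivial when $t\le2\mu$, take $r=2\mu$. Then $q\ge1/2$, and
$t=r+2\lambda r$ gives $1+\lambda\ge t/(4\mu)$.
\end{proof}

Theorem~\ref{Tmain} needs only the following case of (a):
\begin{equation}\label{small}
\pr(|Z_x-Z_y|\le t)\le3t/d(x,y)\qquad(x\ne y\text{ in }\hP).
\end{equation}

\section{Packing and strong balance}\label{SB}

Here is the selection principle. It is essentially due to Koml\'os
\cite{Komlos} for $k=2$, and to Aires and Kahn \cite[Theorem 8.1]{AK} in
general. We prove it in Section~\ref{Selection}.

\begin{lemma}\label{Lselect}
For $k\ge2$, a finite set $\Sigma$ and $\eta>0$ there is an $M$ such that
any $M$ jointly distributed $\Sigma$-valued random variables include $k$,
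say $\xi_1,\ldots,\xi_k$, with
\[
\big|\pr((\xi_1,\ldots,\xi_k)=v)-\pr((\xi_1,\ldots,\xi_k)=v')\big|\le\eta
\]
whenever $v'\in\Sigma^k$ is a rearrangement of $v\in\Sigma^k$.
\end{lemma}

To apply it we round $Z$. Let $\theta$ be uniform on $[0,1)$ and
independent of $Z$. The \emph{rounding} with base $u\in P$, mesh $s>0$ and
cutoff $J\in\{1,2,\ldots\}$ is the vector $\xi=(\xi_x)_{x\in\hP}$ in which
\[
\xi_x\text{ is the point of }\{-J,\ldots,J\}\text{ nearest to }
\lfloor\theta+(Z_x-Z_u)/s\rfloor.
\]
Then $\xi_u=0$, and $\xi_x<\xi_y$ implies $x\prec y$. Since
$\E|\lfloor\theta+a\rfloor-\lfloor\theta+b\rfloor|=|a-b|$ for real $a,b$,
\begin{equation}\label{round}
\E|\xi_x-\xi_y|\le d(x,y)/s.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{Tpack}]
Take $\eta>0$ small in terms of $k$ and $\eps$. Round with a base $u\in X$,
mesh $s=\eta r$ and cutoff $J=\lceil K/\eta^2\rceil$. By \eqref{round},
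$\E|\xi_x|\le K/\eta$ for $x\in X$. So for distinct $x,y\in X$, Markov's
Inequality and \eqref{small} give
\[
\pr(\xi_x=\xi_y)\le\pr(|\xi_x|=J)+\pr(|Z_x-Z_y|\le s)\le4\eta.
\]
If $M$ is large, Lemma~\ref{Lselect}, with error $\eta(2J+1)^{-k}$, yields
$k$ elements of $X$ for which the $k!$ strict orderings of the rounded
values have probabilities within $\eta$ of one another. These probabilities
sum to at least $1-2k^2\eta$, so each is at least
$(1-2k^2\eta)/k!-\eta>1/k!-\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tmain}{\rm(a),(b)}]
Let $h_0=\min_{x\in P}h(x)\ge1$, and for $i\ge0$ let
\[
X_i=\{x\in\min(P):2^ih_0\le h(x)<2^{i+1}h_0\}.
\]
For distinct $x,y\in X_i$, Lemma~\ref{Lwin} gives
$h(x)/2\le d(x,y)\le h(x)+h(y)$. So by Theorem~\ref{Tpack}, with $K=8$, it
is enough to show $\max_i|X_i|\to\infty$. In case (a) this holds because at
most $1+\log_2n$ of the $X_i$ are nonempty. In case (b), use \eqref{small}
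with $y=\hO$:
\[
\frac12\le1-\Big(\frac n{n+1}\Big)^n=\pr(T_1\le1)
\le\sum_{x\in\min(P)}\pr(Z_x\le1)\le\sum_{x\in\min(P)}\frac3{h(x)}
\le\frac{6\max_i|X_i|}{h_0}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tmain}{\rm(c)}]
Let $A$ be an antichain of size $\Omega(n)$. By Lemma~\ref{Lwin}(a),(c),
it has a subset of size at least $|A|/2$ in which all distances are at
least $|A|/8$. They are also at most $n$, so Theorem~\ref{Tpack} applies.
\end{proof}

\section{Chains}\label{Chains}

If $P$ has no well-balanced pair, then $\pr(c\prec x)$ must jump over $1/2$
as $c$ moves up a chain. This observation, used in \cite{Linial} and
\cite{AK}, has a useful metric form.

\begin{lemma}\label{Lchain}
Suppose $\delta(P)\le1/2-\eps$ with $\eps>0$. If $x\in P$ and
$c_0<\cdots<c_m$ is a $g$-fine chain with
$\pr(c_0\prec x)>1/2>\pr(c_m\prec x)$, then $d(x,c_i)\le3g/\eps^2$ for
some $i$.
\end{lemma}

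\begin{proof}
We may assume $x$ is not in the chain. No $\pr(c_i\prec x)$ lies in
$(1/2-\eps,1/2+\eps)$, so for some $i$ we have
$\pr(c_i\prec x\prec c_{i+1})\ge2\eps$. By Markov's Inequality,
$\pr(Z_{c_{i+1}}-Z_{c_i}>g/\eps)\le\eps$. Hence
$\pr(|Z_x-Z_{c_i}|\le g/\eps)\ge\eps$, and \eqref{small} gives the bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tmain}{\rm(d)}]
Suppose $\delta(P)\le1/2-\eps$; we bound $a=|A|\ge1$ in terms of $\eps$.
The chain $\hat C=C\cup\{\hO,\hI\}$ is $(a+1)$-fine, hence $2a$-fine. So
Lemmas~\ref{Lchain} and~\ref{Lwin}(a) give $\win(x)\le24a/\eps^2$ for all
$x\in A$.

Let $x,y\in A$. Then $Q_x=Z_c$ and $R_y=Z_{c'}$ for some $c,c'\in\hat C$
with $c<x$ and $y<c'$. Since $y\not<x$, we must have $c<c'$, so
$Q_x\le R_y$. By symmetry, the intervals $[Q_x,R_x]$ and $[Q_y,R_y]$ always
meet. Therefore $d(x,y)\le\win(x)+\win(y)\le48a/\eps^2$.

As in (c), at least $a/2$ elements of $A$ have pairwise distances at least
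$a/8$. Now Theorem~\ref{Tpack}, with $k=2$ and $K=384/\eps^2$, gives
$a<2M$.
\end{proof}

\section{Koml\'os selection}\label{Selection}

We use Ramsey's Theorem and a second moment, as in \cite{Komlos,AK}, but
need to average over only one index. (The lemma is a finite relative of
Ryll-Nardzewski's theorem \cite{RN} that spreadable sequences are
exchangeable.)

\begin{proof}[Proof of Lemma~\ref{Lselect}]
Let $m$ be large. List the variables, and colour each $k$-term subsequence
by its joint law, with all point probabilities rounded down to multiples of
$1/m$. If $M$ is large, Ramsey's Theorem gives a subsequence of length
$2m+k-1$ and numbers $r(v)$ such that any $k$ of its terms, taken in order,
equal $v\in\Sigma^k$ with probability within $1/m$ of $r(v)$. Every
rearrangement is a product of at most $k^2$ adjacent transpositions. So it
is enough to show
\begin{equation}\label{swap}
|r(v)-r(v')|\le2/m+\sqrt{6/m}
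\end{equation}
when $v'$ is obtained from $v$ by exchanging $v_\ell=a$ and $v_{\ell+1}=b$.

Let $Y$ be the indicator of the event that the first $\ell-1$ terms of the
subsequence are $v_1,\ldots,v_{\ell-1}$ and the last $k-\ell-1$ are
$v_{\ell+2},\ldots,v_k$. Call the remaining terms
$\zeta_{-m},\ldots,\zeta_m$, in order, and put
\[
Y_i=Y\one_{\{\zeta_i=a\}},\qquad W=\frac1m\sum_{i=1}^m(Y_{-i}-Y_i).
\]
Then $\E[W\one_{\{\zeta_0=b\}}]$ is within $2/m$ of $r(v)-r(v')$. On the
other hand, the numbers $\E Y_iY_j$ with $i\ne j$ are all within $1/m$ of
$r^*=r(v_1,\ldots,v_{\ell-1},a,a,v_{\ell+2},\ldots,v_k)$. The $4m^2$ signs
in the expansion of $\E W^2$ sum to zero, so we may subtract $r^*$ from
every $\E Y_iY_j$, which gives $\E W^2\le m^{-2}(4m^2/m+2m)=6/m$. Now
\eqref{swap} follows by Cauchy--Schwarz.
\end{proof}

This completes the proof of Theorem~\ref{Tmain}.

\section{Large width}\label{Width}

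Here we prove Theorem~\ref{TDelta}. Suppose it fails, so that for some
$\eps>0$ there is a sequence of posets with
\[
\delta(P)\le1/2-\eps\qquad\text{and}\qquad1\le\Delta\to\infty.
\]
``Fixed'' will mean constant along this sequence. Choose $u\in P$ with
$\E|f(u)-\rho(u)|=\Delta$.

The plan is as follows. By the packing bound, a rounding of $Z$ on the
scale $\Delta$ has little entropy. This forces a fine chain passing by $u$.
All elements near $u$ are then close to that chain, which leaves too few
inversions to account for the displacement of $u$.

We first deal with elements far from $u$. For $x\in\hP$ and $K\ge1$ put
\[
t_x=\frac{\rho(x)-\rho(u)}{\Delta},\qquad B_K=\{x\in P:|t_x|\le K\},\qquad
q_x=\pr\big(|Z_x-Z_u-t_x\Delta|>|t_x|\Delta/2\big).
\]
Then $|B_K|\le3K\Delta$, and $B_K$ has diameter at most $(2K+2)\Delta$ by
\eqref{drho}. If $|t_x|\ge1$, then \eqref{drho} and \eqref{noise} give
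\[
\E|Z_x-Z_u-t_x\Delta|\le2\Delta+\sqrt{(|t_x|+2)\Delta}\le4\Delta\sqrt{|t_x|},
\]
so $q_x\le2^{1-\sqrt{|t_x|}/32}$ by Lemma~\ref{LLC}(b). As the numbers
$t_x$ are spaced $1/\Delta$ apart,
\begin{equation}\label{tail}
\sum_{x\in P\setminus B_K}\sqrt{q_x}\le\gamma_K\Delta,\qquad\text{where }\
\gamma_K=4\int_{K-1}^\infty2^{-\sqrt t/64}\,dt\to0\ \text{ as }K\to\infty.
\end{equation}

\begin{claim}\label{Centropy}
For fixed $\eta>0$ and $J$, the rounding $\xi$ with base $u$, mesh
$s=\eta\Delta$ and cutoff $J$ has $H(\xi)=o(\Delta)$.
\end{claim}

\begin{proof}
Suppose a random variable has at most $m$ values, and differs from a given
one of them with probability at most $q$. Then its entropy is at most
$m\sqrt q$, since $-p\log p\le\min\{\sqrt p,\sqrt{1-p}\}$ on $[0,1]$.

Fix $K\ge\max\{1,2\eta J\}$ and $\beta\in(0,1)$. If $x\in P\setminus B_K$,
then $\xi_x=J\,\mathrm{sgn}(t_x)$ except with probability at most $q_x$.
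Let $X$ be a maximal subset of $B_K$ with pairwise distances at least
$\beta s$. Theorem~\ref{Tpack}, with $k=2$, shows that $|X|=O(1)$. Each
$x\in B_K$ has some $x'\in X$ with $d(x,x')<\beta s$, and by \eqref{round},
$\xi_x-\xi_{x'}=0$ except with probability at most $\beta$.

The vector $\xi$ is determined by its coordinates in $X\cup\{\hO,\hI\}$,
the differences $\xi_x-\xi_{x'}$ for $x\in B_K$, and its coordinates in
$P\setminus B_K$. So subadditivity of entropy and \eqref{tail} give
\[
H(\xi)\le O(1)+(4J+1)\big(3K\sqrt\beta+\gamma_K\big)\Delta.
\]
The coefficient of $\Delta$ can be made arbitrarily small by taking first
$K$ large and then $\beta$ small.
\end{proof}

\begin{claim}\label{Cchain}
Fix $K\ge1$ and $\eta>0$. If $\Delta$ is large enough, there is a
$24\eta\Delta$-fine chain that starts in
$I^-=\{\hO\}\cup\{x:t_x\le-K\}$ and ends in
$I^+=\{\hI\}\cup\{x:t_x\ge K\}$.
\end{claim}

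\begin{proof}
Put $s=\eta\Delta$. Let $D$ be the set of top elements of $24s$-fine chains
starting in $I^-$; we allow one-element chains, so $I^-\subseteq D$.
Suppose $D$ misses $I^+$. Then $D$ and its complement form a cut, and every
crossing pair $(a,b)$ satisfies
\[
d(a,b)=h(b)-h(a)>24s,\qquad t_a<K,\qquad t_b>-K.
\]

Let $\xi$ be the rounding with base $u$, mesh $s$ and cutoff
$J=2+\lceil8(K+2)/\eta\rceil$. For a crossing pair we have
$\xi_b\ge\xi_a+2$ unless
\[
Z_b-Z_a<2s,\qquad Z_a-Z_u>(J-2)s,\qquad\text{or}\qquad Z_u-Z_b>(J-2)s.
\]
The first event has probability at most $1/4$ by \eqref{small}. By
\eqref{means}, both $\E(Z_a-Z_u)_+$ and $\E(Z_u-Z_b)_+$ are at most
$(K+2)\Delta$, so each of the other two events has probability at most
$1/8$. Thus
\begin{equation}\label{sep}
\pr(\xi_b\ge\xi_a+2)\ge1/2\qquad\text{for every crossing pair }(a,b).
\end{equation}

We now use convexity to separate all crossing pairs at once. For each $v$
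with $p_v:=\pr(\xi=v)>0$, let
\[
S_v=\{z\in\Oh:\ z_y-z_x\ge s\text{ for all }x,y\in\hP
\text{ with }v_y\ge v_x+2\},
\]
and let $S=\sum_vp_vS_v$. The event $\xi=v$ implies $Z\in S_v$, so
\eqref{BM} gives
\[
\pr(Z\in S)\ge\prod_vp_v^{p_v}=e^{-H(\xi)}.
\]
For a crossing pair $(a,b)$, the linear function $z_b-z_a$ is nonnegative
on every $S_v$, and by \eqref{sep} it is at least $s$ on sets $S_v$ of
total weight at least $1/2$. Hence $G\ge s/2$ on $S$, and Lemma~\ref{Lcut}
gives $\pr(Z\in S)\le e^{-s/4}$. So $H(\xi)\ge\eta\Delta/4$, which for
large $\Delta$ contradicts Claim~\ref{Centropy}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TDelta}]
Fix $K$ with $\gamma_K\le1/2$. For a fixed $\eta>0$, let
$c_0<\cdots<c_m$ be the chain given by Claim~\ref{Cchain} with $K+5$ in
place of $K$. Let $x\in B_K$. Either $c_0=\hO$ or
$\rho(x)-\rho(c_0)\ge5\Delta$, so $\pr(c_0\prec x)\ge3/5$ by Markov's
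Inequality and the definition of $\Delta$. In the same way
$\pr(c_m\prec x)\le2/5$. By Lemma~\ref{Lchain}, every $x\in B_K$, including
$u$, is within distance $72\eta\Delta/\eps^2$ of the chain.

The function $d(x,y)-|h(x)-h(y)|$ vanishes on pairs from the chain and is
2-Lipschitz in each argument with respect to $d$. So it is at most
$288\eta\Delta/\eps^2$ on pairs from $B_K$. As $\eta$ was arbitrary,
\begin{equation}\label{rigid}
\max_{x\in B_K}\big(d(x,u)-|h(x)-h(u)|\big)=o(\Delta).
\end{equation}

Call $x\in P\setminus\{u\}$ \emph{inverted} if $f$ and $\rho$ put $x$ and
$u$ in opposite orders. Since $\rho$ respects the order of the values of
$h$,
\[
d(x,u)-|h(x)-h(u)|=2\,\E\big[|f(x)-f(u)|\one_{\{x\text{ inverted}\}}\big].
\]
Let $N$ be the number of inverted elements in $B_K$. Each positive integer
occurs at most twice as a value of $|f(x)-f(u)|$, so the sum of
$|f(x)-f(u)|$ over these $N$ elements is at least $N^2/4$. Thus
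\eqref{rigid} gives $\E N^2\le|B_K|\cdot o(\Delta)=o(\Delta^2)$, and so
$\E N=o(\Delta)$.

An element $x\in P\setminus B_K$ is inverted with probability at most
$q_x\le\sqrt{q_x}$. Finally, $|f(u)-\rho(u)|$ is at most the total number
of inverted elements. By \eqref{tail},
\[
\Delta=\E|f(u)-\rho(u)|\le\E N+\gamma_K\Delta\le o(\Delta)+\Delta/2,
\]
a contradiction.
\end{proof}

\section{A problem}\label{Problem}

Our bounds pass through Ramsey's Theorem and are very weak. In the other
direction, a chain with an even number $m$ of elements, together with one
isolated element, has $\delta(P)=1/2-1/(2m+2)$ and displacement of order
$m$.

\begin{question}
If $\delta(P)\le1/2-\eps$, is $\Delta(P)$, or at least $w(P)$, bounded by a
polynomial in $1/\eps$?
\end{question}

\end{document}
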